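\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\PP}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Calabi-Yau Families over Special Varieties]
{Calabi-Yau Families over Special Varieties\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

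\begin{abstract}
We prove a form of Campana's isotriviality conjecture and a numerical
form of the Kebekus-Kov\'acs conjecture for complete families of
Calabi-Yau varieties with a fibre of finite height. The results hold in
every dimension and every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A smooth family of complex projective varieties tends to vary only if its
base is sufficiently hyperbolic. Campana \cite{C} conjectured that a
family over a special variety is isotrivial. Kebekus and Kov\'acs
\cite{KK} conjectured that the variation is at most the Kodaira dimension
of the base, unless the latter is $-\infty$, in which case the variation
should not be maximal. Both statements refine Viehweg's conjecture that a
family of maximal variation has a base of general type. For canonically
polarized fibres they were proved by Taji \cite{T}, building on
\cite{VZ,CP}. In characteristic $p$ there are non-isotrivial families of
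supersingular abelian surfaces over $\PP^1$, so some condition on the
fibres is needed.

We work over an algebraically closed field $k$ of characteristic $p>0$.
A Calabi-Yau variety will be a smooth connected projective variety $X$ of
dimension $d\geq1$ with trivial canonical bundle; thus abelian and
symplectic varieties are included. We say that $X$ has {\sl finite height}
if $H^d(X,W\Ocal_X)\otimes\QQ\neq0$. When $H^i(X,\Ocal_X)=0$ for $0<i<d$,
this means that the Artin-Mazur formal group \cite{AM} has finite height.
Baudin, Patakfalvi and Zhang \cite{BPZ} recently showed that a smooth
projective Calabi-Yau family with a fibre of finite height over a smooth
projective variety $Y$ is isotrivial in two cases: if $\pi_1(Y)$ is
virtually solvable, and if some smooth projective model of $Y$ has
$\mu_{\max}(\Omega^1)\leq0$.

We treat an arbitrary smooth projective base $Y$ and arbitrary variation
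$v$. We show that a finite \'etale cover of $Y$ has a rational fibration
onto a variety of dimension $v$ which is of general type and not uniruled
(Theorem~\ref{th:main}). Hence the family is isotrivial if $Y$ is weakly
special. We also show that either $Y$ is uniruled and $v<\dim Y$, or $v$
is at most the numerical dimension of $K_Y$ (Theorem~\ref{th:KK}). Both
results rest on a bound for the divisor along which the smallest slope of
an $F$-isocrystal jumps. Since resolution of singularities is not
available, we prove this bound on normal varieties. We do not obtain the
second result with the Kodaira dimension in place of the numerical
dimension, and we do not treat open bases.

\section{The Height in a Family}

Let $Y$ be a smooth projective variety and $f:X\to Y$ a smooth projective
morphism whose fibres are Calabi-Yau varieties of dimension $d$. The
Hodge bundle $\lambda=f_*\omega_{X/Y}$ is a line bundle with
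$\omega_{X/Y}=f^*\lambda$ and $R^df_*\Ocal_X=\lambda^{-1}$. By Ogus
\cite[\S3]{O} the groups $H^d_{\rm cris}(X_y)\otimes\QQ$ are the fibres
of a convergent $F$-isocrystal $\Ecal_f$ on $Y$, whose formation is
functorial and commutes with base change. The part of slope $<1$ in such
a fibre is $H^d(X_y,W\Ocal)\otimes\QQ$, see \cite[II.3.5]{I}.

For a perfect ring $R$ with a morphism ${\rm Spec}\,R\to Y$ we put
$M_i(R)=H^d(X_R,W_i\Ocal)$. As $d$ is the top degree, these modules
commute with base change along $W(R)\to W(R')$ for perfect $R'$, and
there are exact sequences
$$
M_1\stackrel{V^i}{\longrightarrow}M_{i+1}\longrightarrow M_i\to0 .
$$
Suppose that $R$ is a field. If one of the maps $V^i$ vanishes, so do the
later ones, and $M=\varprojlim M_i$ has finite length. Otherwise $M$ is
the Cartier module of a formal group of dimension one. As in
\cite[Theorem 2.1]{GK}, its height $h$ is the least $i$ for which
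$F\neq0$ on $M_i$. The isocrystal $M\otimes\QQ$ vanishes if $h=\infty$,
and is non-zero of slope $1-1/h$ otherwise. This leads to a Hasse
invariant, which is used for families of constant height in \cite{BPZ}.

\begin{proposition}\label{prop:hasse}
If some fibre of $f$ has finite height, there is an effective
$\QQ$-divisor $\Delta\sim_{\QQ}\lambda$ at each point of which the
smallest slope of $\Ecal_f$ is larger than at the generic point of $Y$.
\end{proposition}

\begin{proof}
The Newton polygon rises under specialization, so the generic fibre has
finite height, say $h$. Let $R$ be the perfection of the ring of an affine
open subset of $Y$. The maps $V^i:M_1(R)\to M_{i+1}(R)$ are injective,
because they are so at the generic point and $M_1(R)$ is invertible. Hence
every $M_i(R)$ embeds in its generic fibre, and $F=0$ on $M_{h-1}(R)$
(with $M_0=0$). It follows that $F$ on $M_h(R)$ kills the image of $V$ and
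takes values in $V^{h-1}M_1(R)$. It therefore defines a non-zero
$p^h$-linear endomorphism of $M_1(R)$.

These endomorphisms glue to a section of $\lambda^{p^h-1}$ on the
perfection of $Y$, and a power of this section is defined on $Y$. At each
of its zeros $F$ vanishes on $M_h$, so all slopes there exceed $1-1/h$.
\end{proof}

\section{The Hodge Bundle and the Variation}

Fix an $f$-ample line bundle $L$. The {\sl variation} $\Var(f)$ is the
codimension in $Y$ of a general class for the relation
$(X_y,L_y)\cong(X_{y'},L_{y'})$. It does not change if $L$ is replaced by
a power. In this section we bound the variation in terms of $\lambda$. The
method is that of Viehweg \cite{V} and Koll\'ar \cite{K1}, with the
Cartier operator in place of vanishing theorems as in Patakfalvi \cite{P}.

Put $V_m=f_*L^m$. After passing to a power we may assume that $L$ is very
ample on the fibres, that its powers have no higher cohomology there, that
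the maps $\Sym^mV_1\to V_m$ are surjective, and that the fibres are cut
out by quadrics. We may also assume that
\begin{equation}\label{eq:serre}
H^1(X_y,B\Omega^d\otimes L_y^m)=0\qquad\text{for all $y$ and $m\geq1$},
\end{equation}
where $B\Omega^d$ is the kernel of the Cartier operator
$C:F_*\omega\to\omega$.

\begin{lemma}\label{lm:trace}
There is a power $q=p^e>2$ such that
$$
C^e:H^0(X_y,\omega\otimes L_y^q(-\Gamma))\longrightarrow
H^0(X_y,\omega\otimes L_y)
$$
is surjective for all $y$ and all $\Gamma\in|L_y^2|$.
\end{lemma}

\begin{proof}
Choose $a$ such that $p^a$ exceeds the multiplicity of every $\Gamma$ at
every point. Then $C^a:F^a_*(\omega(-\Gamma))\to\omega$ is surjective, and
the kernels form a bounded family of vector bundles. By Serre vanishing
there is a $b\geq1$, independent of $y$ and $\Gamma$, such that
$H^0(\omega\otimes L_y^{p^{a+b}}(-\Gamma))$ maps onto
$H^0(\omega\otimes L_y^{p^b})$. By \eqref{eq:serre} the latter space maps
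onto $H^0(\omega\otimes L_y)$ under $C^b$.
\end{proof}

Let $V$ be a vector bundle of rank $r$ on a smooth complete curve $B$ of
genus $g$. We write $\mu(V)$ for its slope and $\mu_-(V)$ for the infimum
of the numbers $p^{-e}\mu(Q)$, where $e\geq0$ and $Q$ is a quotient bundle
of $F^{e*}V$. Here we pull back by the $k$-linear Frobenius.

\begin{lemma}\label{lm:poly}
If $W$ is a homogeneous polynomial representation of ${\rm GL}_r$ of
degree $w$, the associated bundle satisfies $\mu_-(W(V))\geq w\mu_-(V)$.
\end{lemma}

\begin{proof}
If $A$ is a line bundle of degree $\lfloor p^e\mu_-(V)\rfloor-2g$, then
$F^{e*}V\otimes A^{-1}$ is globally generated. So there is a generic
isomorphism $A^{\oplus r}\to F^{e*}V$. Since $W$ extends to the monoid of
all matrices, we get a generic isomorphism
$A^w\otimes W\to F^{e*}W(V)$. Now let $e$ tend to infinity.
\end{proof}

\begin{proposition}\label{prop:moduli}
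There are a dense open subset $Y^0\subset Y$, a morphism
$\varphi:Y^0\to\PP^l$ and a constant $c>0$ with the following properties.
\begin{itemize}
\item[(1)] Two points of $Y^0$ have the same image if and only if their
polarized fibres are isomorphic.
\item[(2)] If $B\to Y$ is a smooth complete curve meeting $Y^0$, the
induced morphism $\varphi_B:B\to\PP^l$ satisfies
$\deg\varphi_B^*\Ocal(1)\leq c\deg\lambda|_B$.
\end{itemize}
In particular the image of $\varphi$ has dimension $\Var(f)$.
\end{proposition}

\begin{proof}
We first pull everything back to a curve $B\to Y$. The relative Cartier
operator gives a linear map
$V_q\otimes\lambda\to F^{e*}(V_1\otimes\lambda)$. For a line subbundle
$N\subset V_2$ the composition
$$
N\otimes V_{q-2}\longrightarrow V_q\longrightarrow
F^{e*}V_1\otimes\lambda^{q-1}
$$
is surjective by Lemma~\ref{lm:trace}. Since $V_{q-2}$ is a quotient of
$\Sym^{q-2}V_1$, Lemma~\ref{lm:poly} yields
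$$
\deg N+(q-2)\mu_-(V_1)\leq q\mu_-(V_1)+(q-1)\deg\lambda .
$$
By Riemann-Roch we can choose $N$ with $\deg N\geq\mu(V_2)-g$. Applying
this to all Frobenius pull-backs of the family we find
\begin{equation}\label{eq:slope}
\mu(V_2)-2\mu_-(V_1)\leq(q-1)\deg\lambda .
\end{equation}

Let $r=\rk V_1$ and $t=\rk V_2$. The frame bundle of $V_1$ on $Y$ maps to
the Grassmannian of $t$-dimensional quotients of $\Sym^2k^r$. Let $S$ be
the closure of its image. Two points of the image lie in the same
${\rm GL}_r$-orbit exactly when the polarized fibres are isomorphic. By
Rosenlicht's theorem there are invariant rational functions
$\varphi_0=1,\varphi_1,\ldots,\varphi_l$ on $S$ which separate the orbits
in a dense open subset. They descend to $Y$ and define a map $\varphi$
satisfying (1).

The part $R_m$ of degree $m$ of the Pl\"ucker coordinate ring of $S$ is a
polynomial representation of degree $2tm$. For large $m$ the
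subrepresentation
$$
W=\{w\in R_m:\varphi_iw\in R_m\text{ for all }i\}
$$
is non-zero. Multiplication by $\varphi_i$ followed by evaluation gives
maps $u_i:W(V_1)\to(\det V_2)^m$ on $Y$ with $u_0\neq0$ and
$u_i=\varphi_iu_0$. We shrink $Y^0$ so that $u_0$ vanishes nowhere on it.
If $B$ meets $Y^0$, let $J$ be the image of $u_0$ on $B$. The $\varphi_i$
are sections of $J^{-1}\otimes(\det V_2)^m$, and
$\deg J\geq2tm\,\mu_-(V_1)$ by Lemma~\ref{lm:poly}. Hence
$$
\deg\varphi_B^*\Ocal(1)\leq m\deg V_2-\deg J
\leq tm\bigl(\mu(V_2)-2\mu_-(V_1)\bigr),
$$
and (2) follows from \eqref{eq:slope}.
\end{proof}

\section{Slopes on Non-uniruled Varieties}

Let $Z$ be a normal projective variety of dimension $n\geq1$, with
function field $K$, smooth locus $U$ and an ample divisor $H$. A Weil
divisor $P$ is called {\sl pseudo-effective} if $P+\epsilon H$ is
$\QQ$-linearly equivalent to an effective divisor for every rational
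$\epsilon>0$, and {\sl big} if this holds for some $\epsilon<0$.

We use the duality theorem of \cite{BDPP}, which is valid in all
characteristics by \cite[Theorem 2.22]{FL}: a Cartier divisor is
pseudo-effective if it has non-negative degree on the general complete
intersections of very ample divisors on all birational models over $Z$.
The next lemma adapts the argument of Miyaoka and Mori to curves which may
pass through singular points.

\begin{lemma}\label{lm:psef}
If $Z$ is not uniruled, then $K_Z$ is pseudo-effective.
\end{lemma}

\begin{proof}
We may assume that $k$ is uncountable. Let $I$ be the ideal of $Z$ in a
projective space $\PP$. Choose a normal projective modification $Z'\to Z$,
an isomorphism over $U$, on which the pull-back of $I/I^2$ modulo torsion
is a vector bundle $\mathcal C$. The Cartier divisor
$K'=K_{\PP}-\det\mathcal C$ pushes forward to $K_Z$, so it is enough to
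show that $K'$ is pseudo-effective.

If it is not, then through a general point $x$ there passes a curve
$u':B\to Z'$, with $B$ smooth of genus $g$, such that $K'\cdot B<0$.
Composing with a power of Frobenius we may assume $-K'\cdot B>ng$. Let
$u:B\to Z$ be the induced map. The tangent and obstruction spaces of
$\Hom(B,Z)$ at $u$ are $\Ext^i(Lu^*L_Z,\Ocal_B)$ for $i=0,1$, where $L_Z$
is the cotangent complex. These are the hypercohomology groups of
$$
u^*T_{\PP}\longrightarrow{\mathcal Hom}(u^*(I/I^2),\Ocal_B)
=u'^*{\mathcal C}^{\vee}.
$$
This map is generically surjective, so the second hypercohomology group
vanishes. Hence
$$
\dim_u\Hom(B,Z)\geq\chi(u^*T_{\PP})-\chi(u'^*{\mathcal C}^{\vee})
=-K'\cdot B+n(1-g)>n .
$$
So $u$ deforms with the image of one point fixed at $x$, and bend and
break \cite[II.5]{K2} gives a rational curve through $x$. Then $Z$ is
uniruled, contrary to our assumption.
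\end{proof}

By a {\sl degree} we mean a homomorphism $\alpha:{\rm Cl}(Z)\to{\bf R}$
which is non-negative on effective divisors. A divisor $P$ is
pseudo-effective if and only if $\alpha(P)\geq0$ for all degrees
$\alpha$. To see this, apply the Hahn-Banach theorem to the sublinear
function $P\mapsto\inf\{t:tH-P\text{ is $\QQ$-effective}\}$.

Fix a degree $\alpha$. For a torsion-free sheaf $E$ on $U$ we put
$\deg E=\alpha(\det E)$ and $\mu(E)=\deg E/\rk E$. Every subspace of
$E\otimes K^{\rm perf}$ comes from a saturated subsheaf
$G\subset F^{e*}E$ for some $e$, and we give it the degree $p^{-e}\deg G$.
The slopes of these subspaces are bounded above, because $E$ embeds in a
sum of copies of a line bundle. Moreover
$$
\deg(G+G')+\deg(G\cap G')\geq\deg G+\deg G' .
$$
Consider the largest dimension in which the supremum of the slopes is
approached. By this inequality two subspaces of that dimension whose
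slopes are close enough to the supremum coincide. So the supremum is
attained, and $E\otimes K^{\rm perf}$ has a Harder-Narasimhan filtration.
From now on semistability and the extreme slopes $\mu_{\max}$ and
$\mu_{\min}$ refer to this filtration. Thus
$\mu_{\max}(F^*E)=p\,\mu_{\max}(E)$ and
$\mu_{\max}(E^{\vee})=-\mu_{\min}(E)$.

\begin{lemma}[Ramanan-Ramanathan]\label{lm:tensor}
We have $\mu_{\max}(A\otimes B)\leq\mu_{\max}(A)+\mu_{\max}(B)$.
\end{lemma}

\begin{proof}
We recall the argument of \cite{RR}, to make clear that it applies to any
degree. We may pull back by powers of Frobenius and assume that $A$ and
$B$ are semistable. Let $x$ be the Pl\"ucker point of a subsheaf
$N\subset A\otimes B$, and let ${\rm SL}(A_K)\times{\rm SL}(B_K)$ act.

After a further pull-back, Kempf's instability filtrations for $x$ are
defined over $K$; they are trivial if $x$ is semistable. Let $A_i$ and
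$B_j$ be the graded pieces of the corresponding saturated filtrations. Let
$a_i$ and $b_j$ be their weights, which are larger on the smaller steps
and satisfy $\sum a_i\rk A_i=\sum b_j\rk B_j=0$. By
\cite[Proposition 1.12]{RR} the leading term of $x$ is semistable for the
Levi subgroup, once the linearization is shifted by a positive multiple of
these weights. We absorb this multiple in the weights.

A semi-invariant which does not vanish on the leading term gives a
non-zero map from a power of $\det N$ to a product of powers of the
$\det A_i$ and $\det B_j$. Taking degrees we get
$$
\mu(N)\leq\mu(A)+\mu(B)+\sum a_i\deg A_i+\sum b_j\deg B_j .
$$
Both sums are $\leq0$ because $A$ and $B$ are semistable.
\end{proof}

The following result replaces the generic semipositivity theorem used by
Campana and P\u{a}un \cite{CP}. The use of quotients by foliations goes
back to Miyaoka and Ekedahl \cite{E}. For related statements on varieties
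with $K_Z\equiv0$ see Langer \cite{L} and the work quoted in
\cite[Remark 1.7]{BPZ}.

\begin{proposition}\label{prop:horizontal}
Suppose that $Z$ is not uniruled. Let $E$ be a torsion-free sheaf of rank
$r>0$ on $U$ with a connection. For every degree $\alpha$ there is a
non-zero horizontal subsheaf $G\subset E$ with
$$
\mu_{\min}(G)\geq\mu(E)-2rn^2\alpha(K_Z).
$$
\end{proposition}

\begin{proof}
Put $\kappa=\alpha(K_Z)$. By Lemma~\ref{lm:psef} we have $\kappa\geq0$.
Let $\Gcal\subset T_U$ be a foliation, that is, a saturated subsheaf
closed under brackets and $p$-th powers. The quotient
$\pi:Z\to Z/\Gcal$ is purely inseparable, so the normal variety $Z/\Gcal$
is not uniruled. Since $\pi^*K_{Z/\Gcal}=K_Z-(p-1)\det\Gcal$, see
\cite{E}, Lemma~\ref{lm:psef} gives
\begin{equation}\label{eq:foliation}
\deg\Gcal\leq\kappa\qquad\text{and}\qquad\deg(T_U/\Gcal)\geq-2\kappa .
\end{equation}

Let $A$ be any torsion-free sheaf and $W$ a step in its filtration. We
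call $\mu_{\min}(W)-\mu_{\max}(A/W)$ the gap at $W$. We claim that $W$ is
defined over $K$ if the gap exceeds $2\kappa$. Indeed, represent it by
$W_e\subset F^{e*}A$ with $e\geq1$. The canonical connection gives a
linear map
$$
T_U\longrightarrow{\mathcal Hom}(W_e,F^{e*}A/W_e).
$$
Its kernel is a foliation, because the curvature and the $p$-curvature
vanish. The target has $\mu_{\max}<-2\kappa$ by Lemma~\ref{lm:tensor}, so
the map is zero by \eqref{eq:foliation}. By Cartier descent $W_e$ comes
from $F^{(e-1)*}A$, and the claim follows by induction.

For $b\geq2\kappa$ let $A_b$ be the first non-zero step with gap $>b$, or
$A$ itself if there is none. By the claim it is a subsheaf of $A$, and
$$
\mu_{\min}(A_b)\geq\mu_{\max}(A)-(\rk A-1)b .
$$
Take $\Gcal=(T_U)_{2\kappa}$ and suppose that $\mu_{\min}(\Gcal)>\kappa$.
Then there are no non-zero maps from $\Gcal\otimes\Gcal$ or $F^*\Gcal$ to
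$T_U/\Gcal$. So $\Gcal$ is a foliation, which contradicts
\eqref{eq:foliation}. Hence $\mu_{\max}(T_U)\leq(2n-1)\kappa$, and since
$\deg T_U=-\kappa$ we obtain
$$
\mu_{\max}(\Omega^1_U)\leq\kappa+(n-1)(2n-1)\kappa\leq2n^2\kappa .
$$
Finally take $G=E_b$ with $b=2n^2\kappa$. The linear map
$G\to(E/G)\otimes\Omega^1_U$ induced by the connection vanishes by
Lemma~\ref{lm:tensor}, so $G$ is horizontal.
\end{proof}

\section{The Jumping Divisor}

We keep the notation of the previous section. A convergent $F$-isocrystal
$(\Ecal,\Phi)$ on $U$ comes from a coherent crystal \cite[2.4.2]{B}. By a
{\sl lattice} in $\Ecal$ we mean such a crystal $E$ without $p$-torsion
whose reduction $\bar E=E/pE$ is a torsion-free sheaf on $U$. Locally this
is a module with quasi-nilpotent integrable connection on a formal lifting
of $U$. Lattices exist, as one sees by taking reflexive hulls.

The proof below modifies lattices in the manner of Langton \cite{La}.
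Esnault and Shiho \cite{ES} applied his method to isocrystals, and their
result is used in \cite{BPZ}. Our modifications are governed by the
unit-root part instead of a stability condition, so that a single lattice
serves for all degrees.

\begin{theorem}\label{th:jump}
Let $Z$ be a normal projective variety which is not uniruled, and $\Ecal$
a convergent $F$-isocrystal on its smooth locus. Let $D$ be a reduced
divisor at whose generic points the smallest slope of $\Ecal$ is larger
than at the generic point of $Z$. Then $cK_Z-D$ is pseudo-effective for
some integer $c>0$.
\end{theorem}

\begin{proof}
We replace $\Ecal$ by an exterior power and multiply $\Phi$ by a power of
$p$. Then the smallest generic slope is $0$ and has multiplicity one,
while all slopes along $D$ are positive. Let $r$ be the rank.

At the generic point the iterates of $\Phi$ have bounded denominators on
any lattice. As the reduction of a lattice is torsion-free, the same bound
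holds on all of $U$. The reflexive hull of the sum of their images is thus
a lattice $E$ with $\Phi(F^*E)\subset E$. Its value $M$ on
$W(K^{\rm perf})$ decomposes as $M^0\oplus M^+$, where $M^0$ has rank one,
$\Phi$ is bijective on $M^0$ and topologically nilpotent on $M^+$. Let
$\rho:M\to M^0$ be the projection.

For large $m$ the image of $\Phi^m:F^{m*}\bar E\to\bar E$ has generic
fibre $M^0/p$. Let $N$ be its saturation. Then $\Phi$ induces a non-zero
map $F^*N\to N$. It vanishes along $D$, since otherwise the slope $0$
would occur there. So for every degree $\alpha$ we have
\begin{equation}\label{eq:N}
(p-1)\deg N\leq-\alpha(D)\leq0 .
\end{equation}

We now construct lattices $E=E_0\supset E_1\supset\cdots$ whose values
$M_i$ on $W(K^{\rm perf})$ satisfy $\rho(M_i)=p^iM^0$. Given $E_i$, let
$\rho_i:\bar E_i\to M^0/p$ be the reduction of $p^{-i}\rho$. Let $S_i$ be
the largest horizontal subsheaf of $\bar E_i$ killed by $\rho_i$. The
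quotient $Q_i=\bar E_i/S_i$ is torsion-free and non-zero. We put
$E_{i+1}={\rm Ker}(E_i\to Q_i)$. The exact sequence
$$
0\to Q_i\stackrel{p}{\longrightarrow}\bar E_{i+1}\longrightarrow S_i\to0
$$
shows that this is a lattice, and by construction
$\rho(M_{i+1})=p^{i+1}M^0$. No non-zero horizontal subsheaf of $Q_i$ is
killed by $\rho_i$. As $\rho_{i+1}$ restricts to $\rho_i$ on $Q_i$, we have
$Q_i\cap S_{i+1}=0$. Thus multiplication by $p$ induces injections
\begin{equation}\label{eq:chain}
Q_0\subset Q_1\subset Q_2\subset\cdots .
\end{equation}

Choose $m=m_i$ with $\Phi^m(M^+)\subset p^{i+1}M$. Then $\Phi^m$ maps
$F^{m*}E_i$ into $p^iE$, since this may be checked at the generic point.
The reduction of $p^{-i}\Phi^m$ is a map $F^{m*}\bar E_i\to N$, given
generically by $\Phi^m\circ\rho_i$. It factors through $F^{m*}Q_i$, and is
non-zero on $F^{m*}G$ for every non-zero horizontal $G\subset Q_i$. Hence
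$\mu_{\min}(G)\leq p^{-m}\deg N$ for all such $G$, and
Proposition~\ref{prop:horizontal} gives
\begin{equation}\label{eq:bound}
\mu(Q_i)\leq p^{-m_i}\deg N+2rn^2\alpha(K_Z)
\end{equation}
for every degree $\alpha$. Note that $Q_i$ and $m_i$ do not depend on
$\alpha$.

Take first $\alpha(P)=P\cdot H^{n-1}$. By \eqref{eq:N} and
\eqref{eq:bound} the integers $\deg Q_i$ are bounded above. So for large
$i$ the sheaves in \eqref{eq:chain} have the same rank and the same
reflexive hull, and the chain becomes stationary. Fix an $i$ from which on
it is constant. Then $p^j:E_i/E_{i+1}\to E_{i+j}/E_{i+j+1}$ is an
isomorphism for all $j$. It follows that $E_i/E_{i+j}$ is flat over
$W_j(k)$ with reduction $Q_i$. The limit $R=\varprojlim_jE_i/E_{i+j}$ is a
quotient crystal of $E_i$ without $p$-torsion, and $R/pR=Q_i$.

We claim that $\deg Q_i=0$ for every $\alpha$. After removing a subset of
codimension at least two, $R$ is locally free, say of rank $s$. The
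isocrystals defined by the $F^{j*}\det R$ are quotients of rank one of
$F^{j*}\bigwedge^s\Ecal\cong\bigwedge^s\Ecal$. This object has finite
length, so two of them are isomorphic, say for $j\neq j'$. We scale the
isomorphism and its inverse by powers of $p$ so that each is integral and
non-zero modulo $p$. This gives non-zero maps in both directions between
$(\det Q_i)^{p^j}$ and $(\det Q_i)^{p^{j'}}$, which proves the claim.

Now \eqref{eq:N} and \eqref{eq:bound} give
$\alpha(D)\leq2rn^2(p-1)p^{m_i}\alpha(K_Z)$ for all degrees $\alpha$, and
the theorem follows.
\end{proof}

\section{Special Varieties}

We say that a variety is {\sl of general type} if the canonical divisor of
each of its normal projective models is big. If there is a smooth
projective model, this is the usual notion. A {\sl rational fibration} is
a dominant rational map $Y\dashrightarrow Z$ for which $k(Z)$ is
algebraically closed in $k(Y)$.

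\begin{theorem}\label{th:main}
Let $f:X\to Y$ be a smooth projective family of Calabi-Yau varieties over
a smooth projective variety, with at least one fibre of finite height.
Then there are a connected finite \'etale cover $Y_1\to Y$ and a rational
fibration $Y_1\dashrightarrow Z$ such that $Z$ has dimension $\Var(f)$,
is of general type and is not uniruled.
\end{theorem}

Passing to a cover on which the monodromy is torsion-free is a device
familiar from the theory of Shafarevich maps \cite{K3}. Choose a prime
$\ell\neq p$ and let $\Lambda$ be the local system $R^df_*{\bf Z}_\ell$
modulo torsion. We take for $Y_1$ a connected Galois cover with a
trivialization of $\Lambda/\ell^2\Lambda$, which we call the level
structure. Let $\varphi$ be the map of Proposition~\ref{prop:moduli}, and
let $k(Z)$ be the algebraic closure in $k(Y_1)$ of the function field of
its image.

By the flattening theorem there are a normal projective model $Z$ of this
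field, a projective birational morphism $Y'\to Y_1$ and a flat morphism
$g:Y'\to Z$. We may assume that $\varphi$ induces a morphism $Z\to\PP^l$.
The generic fibre of $g$ is geometrically irreducible. These properties
persist if we replace $Z$ by a higher normal model and $Y'$ by its base
change. The family need not descend to $Z$, but its cohomology does.

\begin{lemma}\label{lm:descent}
The pull-back of $\Ecal_f$ to $Y'$ is isomorphic to $g^*\Ecal$ for a
convergent $F$-isocrystal $\Ecal$ on $Z$.
\end{lemma}

\begin{proof}
The scheme of isomorphisms between the polarized fibres is affine over
$Y'\times Y'$, being closed in a ${\rm PGL}$-torsor. It is proper by the
theorem of Matsusaka and Mumford \cite{MM}, because a Calabi-Yau variety
is not ruled. Hence it is finite. Let $I\to Y'\times_ZY'$ be the open and
closed part of its restriction on which the level structures are
preserved.

We show that $I\to Y'\times_ZY'$ is surjective. On the geometric generic
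fibre of $g$ the polarized varieties $X_y$ are isomorphic over a dense
open subset, hence everywhere by finiteness. With their level structures
they fall into finitely many isomorphism classes. These are closed and the
fibre is irreducible, so there is only one class. Thus the image of $I$
contains the generic fibre of $Y'\times_ZY'$, which is dense by flatness.

An automorphism of a polarized fibre has finite order. If it preserves the
level structure, it therefore acts trivially on $H^d(X_y,\QQ_\ell)$. Its
characteristic polynomials on $\ell$-adic and crystalline cohomology agree
by \cite{KM} and specialization, so it also acts trivially on
$H^d_{\rm cris}(X_y)\otimes\QQ$. Hence all points of $I$ over a closed
point $(y,y')$ induce the same isomorphism between the fibres of
$\Ecal_f$.

Proper surjective morphisms are of effective descent for convergent
isocrystals, see \cite[\S4]{O} and \cite{Lz}, and a morphism of such
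isocrystals is determined by its fibres at closed points. So the universal
isomorphism on $I$ between the two pull-backs of $\Ecal_f$ descends to
$Y'\times_ZY'$. It satisfies the cocycle condition and commutes with
Frobenius, since this holds at closed points. A second application of
descent gives $\Ecal$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $\dim Z=\Var(f)$, and we may assume that this number is positive.
The points where the smallest slope of $\Ecal$ exceeds its generic value
form a proper closed subset of $Z$. After a normalized blow-up it is the
support of an effective Cartier divisor $D$. By
Proposition~\ref{prop:hasse} and Lemma~\ref{lm:descent} there is an
integer $a>0$ such that $\Delta\leq a\,g^*D$ on the normalization of $Y'$.

Let $A$ be the pull-back of a hyperplane under the generically finite map
$Z\to\PP^l$. A curve $B_0\subset Z$ through a general point is dominated
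by a curve $B\to Y'$ whose image in $Y$ meets $Y^0$. Then
Proposition~\ref{prop:moduli} gives
\begin{equation}\label{eq:curves}
A\cdot B_0\leq ca\,D\cdot B_0 .
\end{equation}
So $caD-A$ is pseudo-effective, and $D$ is big.

By \eqref{eq:curves} every curve through a general point meets $D$, so the
slopes of $\Ecal$ are not constant along it. But an $F$-isocrystal on
$\PP^1$ has constant slopes, see for instance \cite[Theorem C]{BPZ}.
Therefore $Z$ is not uniruled. Theorem~\ref{th:jump} now shows that $K_Z$
is big. The argument applies to every higher normal model, and bigness is
preserved by birational push-forward. Hence $Z$ is of general type.
\end{proof}

\begin{definition}
A smooth projective variety is {\sl weakly special} if none of its
connected finite \'etale covers has a rational fibration onto a
positive-dimensional variety which is of general type and not uniruled.
\end{definition}

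Over the complex numbers every special variety is weakly special \cite{C}.
The next statement is thus a form of Campana's conjecture.

\begin{corollary}
Let $f$ be a smooth projective family of Calabi-Yau varieties over a
weakly special variety. If one fibre has finite height, all closed fibres
are isomorphic.
\end{corollary}

\begin{proof}
By the theorem $Z$ is a point, and we saw in Lemma~\ref{lm:descent} that
the varieties $X_y$ over a fibre of $g$ are isomorphic.
\end{proof}

\noindent
{\bf Remark.} Suppose that $k(Y_1)$ is separable over $k(Z)$, as is
automatic if $v=\Var(f)$ equals $1$ or $\dim Y$. Since $g$ is flat,
$g^*\omega_Z$ maps to $\Omega^v_{Y_1}$ in codimension one. The saturation
of its image is Galois invariant. It descends to a line bundle in
$\Omega^v_Y$ of Iitaka dimension at least $v$, so for $v>0$ the variety
$Y$ itself carries a Bogomolov sheaf.
\medskip

Let $Y$ be smooth projective of dimension $n$ with $K_Y$ pseudo-effective,
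and let $H$ be ample. We define the {\sl numerical dimension} $\nu(K_Y)$
as the largest integer $s$ for which $t^{s-n}\vol(K_Y+tH)$ stays bounded
away from zero as $t\to0^+$.

\begin{theorem}\label{th:KK}
Let $f$ be as in Theorem~\ref{th:main}. If $Y$ is uniruled, then
$\Var(f)<\dim Y$. If $Y$ is not uniruled, then $K_Y-\epsilon\lambda$ is
pseudo-effective for some $\epsilon>0$, and $\Var(f)\leq\nu(K_Y)$.
\end{theorem}

\begin{proof}
If $\Var(f)=\dim Y$, then $Y_1$ is birational to $Z$. So it is not
uniruled, and neither is $Y$, because rational curves lift to \'etale
covers.

Suppose that $Y$ is not uniruled. Theorem~\ref{th:jump}, applied to
$\Ecal_f$ and the support of $\Delta$, shows that $K_Y-\epsilon\lambda$ is
pseudo-effective for some $\epsilon>0$. Let $\pi:\tilde Y\to Y$ be the
normalized graph of $\varphi$, and $A$ the pull-back of a hyperplane to
$\tilde Y$. By Proposition~\ref{prop:moduli} the divisor
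$c\,\pi^*\lambda-A$ is pseudo-effective. Hence so is $\pi^*K_Y-\delta A$
with $\delta=\epsilon/c$. For $v=\Var(f)$ we get
$$
\vol(K_Y+tH)\geq(\delta A+t\,\pi^*H)^n
\geq\delta^v\,t^{n-v}\,A^v\cdot(\pi^*H)^{n-v}.
$$
The last intersection number is positive, because the image of $\varphi$
has dimension $v$.
\end{proof}

In particular $f$ is isotrivial if $Y$ is not uniruled and $\nu(K_Y)=0$.
For $K_Y\equiv0$ this is obtained in \cite[Theorem A and Remark 1.7]{BPZ}
assuming $p\geq(n-1)(n-2)$ or resolution of singularities.

In characteristic zero one can dispense with the \'etale cover by
recording the multiplicities of the fibres. Wild ramification makes this
impossible here.

\begin{example}
Let $C_0$ be a smooth complete curve carrying a non-isotrivial, generically
ordinary polarized abelian scheme, cf.\ \cite[Remark 1.5]{BPZ}. Like every
curve in characteristic $p$, it has a finite map to $\PP^1$ which is
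\'etale over ${\bf A}^1$. Let $C\to\PP^1$ be the Galois closure, with
group $G$, and let $T$ be a smooth projective variety on which $G$ acts
freely. Put $Y=(C\times T)/G$. Weil restriction along the \'etale cover
$C\times T\to Y$ gives a generically ordinary family of abelian varieties
on $Y$. It has variation one and is isotrivial along the fibres of
$Y\to\PP^1$. All these fibres except the one over $\infty$ are smooth, so
the orbifold base is not of general type. The cover $C\times T$, on the
other hand, is fibred over the curve $C$.
\end{example}

\section{Questions}

Two problems are left open by our results.

Does the inequality $\Var(f)\leq\kappa(Y)$ hold whenever $\kappa(Y)\geq0$?
For a base which is not uniruled it would follow from Theorem~\ref{th:KK}
and the equality $\kappa(Y)=\nu(K_Y)$. In characteristic $p$, however,
uniruled varieties can have non-negative Kodaira dimension, and for them
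we do not know what to expect.

Is there a logarithmic version of Theorem~\ref{th:main} for families over
a quasi-projective base with tame monodromy at infinity?

\end{document}
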